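\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\Ptime}{\ensuremath{\mathsf{P}}\xspace}
\newcommand{\fB}{\mathfrak B}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PMeta}{PMeta}
\newcommand{\compproblem}[2]{\par\smallskip
  \begin{tabularx}{0.9\textwidth}{lX}
  \textnormal{\textbf{Input:}} & #1\\
  \textnormal{\textbf{Question:}} & #2
  \end{tabularx}\par\smallskip}

\title{A short proof that detecting coset-generating\\ polymorphisms is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

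\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bodirsky and Wei\ss: it is \NP-complete to
decide whether the domain of a finite structure carries a group for which
$(x,y,z)\mapsto xy^{-1}z$ is a polymorphism. The proof is a direct reduction from
graph 3-colorability. In place of the classification of the groups of order $4p$,
it uses only the fact that the cosets of a subgroup partition a group into parts
of equal size.

The same reduction shows that the problem remains \NP-complete if the group is
required to be abelian, which answers a question of Bodirsky and Wei\ss.
\end{abstract}

\section{Introduction}

For a fixed finite structure $\fB$, the constraint satisfaction problem
$\CSP(\fB)$ is in \Ptime or \NP-complete, depending on the polymorphisms of
$\fB$~\cite{Bulatov,Zhuk}. One of the oldest tractable cases, due to Feder and
Vardi~\cite{FederVardi}, arises when the domain of $\fB$ is a group $G$ and each
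relation is a coset of a subgroup of a power of $G$. Such relations are preserved
by $(x,y,z)\mapsto xy^{-1}z$, and an operation of this form is therefore called
\emph{coset-generating}; another name is \emph{heap operation}.

When $\fB$ is part of the input, no group comes with it, and one would like to
know whether a suitable group exists. This is the \emph{metaproblem} for
coset-generating polymorphisms. Chen and Larose~\cite[Section~8]{ChenLarose} asked
for its complexity, and Bodirsky and Wei\ss{} found the answer.

\begin{theorem}[{\cite[Theorem~1]{BW}}]\label{thm:main}
The following problem is \NP-complete:
\compproblem{A finite structure $\fB$.}
{Is some polymorphism of $\fB$ coset-generating?}
\end{theorem}

The proof in~\cite{BW}, which is the only earlier proof that we know of, starts
from the \NP-hardness of deciding whether a graph can be made bipartite by
deleting a matching. It chooses a prime $p$ using the Bertrand--Chebyshev theorem
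and builds a structure with $4p$ elements. It then invokes the classification of
the groups of order $4p$, which rests on the Sylow theorems, and examines the
subgroups of order two in each of the (up to) five isomorphism types.

In this article we reduce directly from 3-colorability, and we never have to
identify the group. One unary relation $H$ covers a quarter of the domain, so in
any suitable group it is a coset of a subgroup of index four. The vertices of the
graph are placed outside $H$, and \emph{the three other cosets are the colors}. A
four-element relation for each edge forces its endpoints into different cosets.

Since a 3-colorable graph always yields an abelian group, the same argument shows
that the metaproblem for \emph{abelian} heap polymorphisms is \NP-complete
(Corollary~\ref{cor:abelian}). This was left open in~\cite[Sections~8 and~9]{BW}.

Two features of our construction are taken from~\cite{BW}: there is a unary
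relation for every edge, and the domain is padded to fix the order of the group.
Reductions from 3-colorability to other metaproblems appear in~\cite{ChenLarose}.
The idea of describing a coloring by a subspace of small codimension that avoids
a given set of vectors is classical; it underlies the \emph{critical problem} of
Crapo and Rota~\cite{CrapoRota}. There the vectors are given and the subspace is
sought, whereas here $H$ is given and the group is sought.

Section~\ref{sect:prelims} fixes the terminology, and Section~\ref{sect:proof}
contains the entire proof of Theorem~\ref{thm:main}. We draw the consequences for
abelian groups in Section~\ref{sect:abelian} and close with open problems in
Section~\ref{sect:open}.

\section{Structures and Coset-Generating Polymorphisms}\label{sect:prelims}

A \emph{finite structure} $\fB$ is a finite set $B$ together with finitely many
relations on $B$. As in~\cite{BW}, the signature is part of the input, and the
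elements of $B$ and the tuples of every relation are listed explicitly. An
operation $m\colon B^3\to B$ is a \emph{polymorphism} of $\fB$ if applying $m$
componentwise to three tuples of a relation always gives a tuple of that
relation. For a unary relation $R$, this says that $m(x,y,z)\in R$ for all
$x,y,z\in R$.

We call $m$ \emph{coset-generating}, or a \emph{heap operation}, \emph{with
respect to} a group $G$ if the underlying set of $G$ is $B$ and
$m(x,y,z)=xy^{-1}z$ for all $x,y,z\in B$. If no group is named, then any group is
allowed. If $G$ is abelian, then $m$ is an \emph{abelian heap operation}.

Graphs are finite, undirected, and simple. A \emph{3-coloring} of a graph $(V,E)$
is a map $c$ from $V$ to a three-element set such that $c(u)\neq c(v)$ for all
$\{u,v\}\in E$. The only hardness result that we use is that deciding whether a
given graph has a 3-coloring is \NP-complete~\cite{GJS}.

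\section{NP-Hardness via 3-Colorability}\label{sect:proof}

\paragraph{The construction.}
Let $\Gamma=(V,E)$ be a graph with $n\geq 1$ vertices, and let $q=2^k$ be the
power of two with $2n\leq q<4n$. Take a set $B$ with $q^3$ elements that
contains, as pairwise disjoint subsets, $V$, $E$, and a set $H$ with $q^3/4$
elements. There is enough room, because $|V|+|E|\leq n^2\leq 3q^3/4$. Fix an
element $o\in H$. The structure $\fB_\Gamma$ has the domain $B$ and the unary
relations
\[
  H \qquad\text{and}\qquad R_e:=\{o,u,v,e\}\quad\text{for each } e=\{u,v\}\in E.
\]

\begin{proposition}\label{prop:reduction}
The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $\Gamma$ has a 3-coloring.
\item[\textup{(2)}] $\fB_\Gamma$ has a heap polymorphism with respect to a group
  isomorphic to $(\F_2^{3k},+)$.
\item[\textup{(3)}] $\fB_\Gamma$ has a heap polymorphism.
\end{enumerate}
\end{proposition}

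\begin{proof}
$(1)\Rightarrow(2)$. Let $c\colon V\to\{1,2,3\}$ be a 3-coloring and let
$W:=\F_2^k$. As $q/2\geq n$, we may name the vertices by distinct vectors of $W$
whose first bit is $1$. The set
\[
  U:=\{(x,y,z)\in W^3 \mid x,y,z \text{ have the same first bit}\}
\]
is a subspace of $W^3$ with $q^3/4$ elements. Define
$\varphi\colon V\cup E\to W^3$ by
\[
  \varphi(v):=
  \begin{cases}
    (v,0,0) & \text{if } c(v)=1,\\
    (0,v,0) & \text{if } c(v)=2,\\
    (0,0,v) & \text{if } c(v)=3,
  \end{cases}
  \qquad\text{and}\qquad
  \varphi(\{u,v\}):=\varphi(u)+\varphi(v).
\]
The endpoints of an edge $\{u,v\}$ have different colors, so the entries of
$\varphi(\{u,v\})$ are $u$, $v$, and $0$ in some order. Hence every vertex and
every edge can be read off from the non-zero entries of its image, and $\varphi$
is injective. Moreover, no image lies in $U$, since each has an entry $0$ and an
entry with first bit $1$.

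As $|H|=|U|$ and $|B|=|W^3|$, we can therefore extend $\varphi$ to a bijection
$B\to W^3$ with $\varphi(H)=U$ and $\varphi(o)=0$. Identify $B$ with $W^3$ along
this bijection. Then $H$ becomes the subspace $U$, and $R_{\{u,v\}}$ becomes the
subspace $\{0,\varphi(u),\varphi(v),\varphi(u)+\varphi(v)\}$. So all relations
are preserved by $(x,y,z)\mapsto x-y+z$.

\smallskip
$(2)\Rightarrow(3)$ is trivial.

\smallskip
$(3)\Rightarrow(1)$. Let $G$ be a group on $B$ such that $m(x,y,z)=xy^{-1}z$ is a
polymorphism of $\fB_\Gamma$. The non-empty set $K:=o^{-1}H$ is a subgroup of $G$
by the usual computation: for $g,h\in H$ we have
\[
  (o^{-1}g)^{-1}(o^{-1}h)=g^{-1}h=o^{-1}\,m(o,g,h)\in K.
\]
Since $|K|=|G|/4$, it has exactly four left cosets, and one of them is $oK=H$. No
vertex lies in $H$, so $c(v):=vK$ maps $V$ to the set of the other three.

Suppose that $c(u)=c(v)$ for an edge $e=\{u,v\}$. Then $u^{-1}v\in K$, and so
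$m(o,u,v)=ou^{-1}v$ lies in $oK=H$. It also lies in $R_e$, because
$o,u,v\in R_e$. But $H\cap R_e=\{o\}$, so $ou^{-1}v=o$, that is, $u=v$. This
contradiction shows that $c$ is a 3-coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For membership in \NP, guess a multiplication table on $B$, verify the group
axioms, and check for every relation $R$ and each of the $|R|^3$ triples
$x,y,z\in R$ that $xy^{-1}z\in R$. For hardness, note that $\fB_\Gamma$ has fewer
than $64n^3$ elements and can be written down in polynomial time. By
Proposition~\ref{prop:reduction}, the map $\Gamma\mapsto\fB_\Gamma$ is a many-one
reduction from 3-colorability.
\end{proof}

\begin{remark}
Both our reduction and the one in~\cite{BW} use unary relations only, but their
hard instances differ. In~\cite{BW} every relation has two elements; here there
is one large relation, and all others have four elements.
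\end{remark}

\section{The Abelian Case}\label{sect:abelian}

By Proposition~\ref{prop:reduction}, every property of structures that lies
between conditions (2) and (3) is \NP-hard to decide.

\begin{corollary}\label{cor:abelian}
Let $\mathcal G$ be a class of groups that contains all finite elementary abelian
$2$-groups. Then the following problem is \NP-hard:
\compproblem{A finite structure $\fB$.}
{Does $\fB$ have a heap polymorphism with respect to a group in $\mathcal G$?}
\noindent
In particular, deciding the existence of an abelian heap polymorphism is
\NP-complete.
\end{corollary}

\begin{proof}
For $\fB_\Gamma$, the property in question follows from (2) and implies (3), so
it is equivalent to (1). In the abelian case, the \NP algorithm above only has to
check in addition that the guessed table is symmetric.
\end{proof}

\begin{corollary}\label{cor:promise}
It is \NP-hard to distinguish structures with an abelian heap polymorphism from
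structures with no heap polymorphism at all. Moreover, unless $\Ptime=\NP$, no
polynomial-time algorithm computes a heap polymorphism of every given structure
that has an abelian one.
\end{corollary}

\begin{proof}
The first statement is immediate from Proposition~\ref{prop:reduction}. For the
second, run such an algorithm on $\fB_\Gamma$ up to its time bound. Accept if it
returns the table of an operation $m$ such that
$\{(u,v)\in V^2\mid m(o,u,v)\in H\}$ is an equivalence relation on $V$ with at
most three classes, none of which contains an edge. If we accept, then $\Gamma$
is 3-colorable. Conversely, if $\Gamma$ is 3-colorable, then the algorithm returns
a heap polymorphism $m$. In the notation of the proof of $(3)\Rightarrow(1)$, we
have $m(o,u,v)\in H$ if and only if $uK=vK$, and so we accept.
\end{proof}

In the notation of~\cite{BW}, the first statement says that the promise
metaproblem $\PMeta(\Sigma_{\mathrm{abheap}},\Sigma_{\mathrm{heap}})$ is
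\NP-hard. In contrast, if an abelian heap polymorphism is promised, then one can
compute in polynomial time a \emph{Maltsev} polymorphism, i.e., one that
satisfies $m(x,x,y)=m(y,x,x)=y$~\cite{BW}.

\section{Conclusion and Open Problems}\label{sect:open}

We have seen that one coset of a subgroup of index four, together with a family
of four-element cosets, suffices to encode 3-colorability. Thus heap
polymorphisms are hard to detect whether or not the group has to be abelian. For
the weaker condition of having a Maltsev polymorphism, a polynomial-time test has
recently been announced by Delic and Syed~\cite{DelicSyed}. Our reduction does
not address the following questions.
\begin{itemize}
\item Is there a fixed finite signature for which the metaproblem for heap
  polymorphisms is \NP-complete? Both reductions use one relation per edge.
\item How hard is it to decide whether a structure has a heap polymorphism with
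  respect to a cyclic group?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{BW}
M.~Bodirsky and A.~Wei\ss.
The complexity of finding coset-generating polymorphisms and the promise
metaproblem.
In \emph{ICALP 2026}, volume 374 of \emph{LIPIcs}, article 169, 2026.
arXiv:2602.00778.

\bibitem{Bulatov}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{FOCS 2017}, pages 319--330, 2017.

\bibitem{ChenLarose}
H.~Chen and B.~Larose.
Asking the metaquestions in constraint tractability.
\emph{ACM Transactions on Computation Theory}, 9(3), article 11, 2017.
arXiv:1604.00932.

\bibitem{CrapoRota}
H.~H. Crapo and G.-C. Rota.
\emph{On the Foundations of Combinatorial Theory: Combinatorial Geometries}.
MIT Press, 1970.

\bibitem{DelicSyed}
D.~Delic and A.~Syed.
Complexity of deciding existence of Maltsev polymorphisms of finite relational
structures.
Preprint, arXiv:2611.14379, 2026.

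\bibitem{FederVardi}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction:
a study through Datalog and group theory.
\emph{SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{GJS}
M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoretical Computer Science}, 1(3):237--267, 1976.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
\emph{Journal of the ACM}, 67(5), article 30, 2020.

\end{thebibliography}

\end{document}
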